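\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invariants of all orders of plane curves]{Invariants of All Finite Orders of Plane Curves without Triple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev found the invariants of orders at most 4 of closed plane curves without triple points, both for arbitrary smooth curves (doodles) and for immersed ones. We solve both problems in all orders. We describe the weight systems, prove that every rational weight system comes from an invariant given by a combinatorial formula, and obtain closed generating functions for the numbers of invariants.

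In orders $2,3,4,\dots$ these numbers are $0,0,1,1,10,63,656,\dots$ for doodles and $1,1,5,14,107,796,7659,\dots$ for immersed curves. Both sequences grow as a constant times $n!\,n^{-3/2}(\ln 2)^{-n}$, and their ratio tends to $e^{-2}$. The proofs rest on the freeness of certain modules of cyclic words over the algebra of infinitesimal pure braids.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em doodle} is a smooth map $S^1\to\R^2$ having neither triple points nor their degenerations. An {\em I-doodle} is an immersed doodle, considered up to deformations through such. The first invariant of I-doodles, the strangeness, is due to Arnold \cite{A}. Vassiliev \cite{V} defined the order of an invariant and calculated the beginning of the resulting filtration. By Theorems 1 and 2 of \cite{V}, the numbers of independent invariants of orders $1,2,3,4$ are $0,0,0,1$ for doodles and $0,1,1,5$ for I-doodles of any given winding number.

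Merkov constructed large families of finite-order invariants and proved that such invariants distinguish all doodles \cite{M1}, \cite{M2}. Mostovoy \cite{Mo} gave a short construction of a complete series of them on the sphere. These works do not determine the space of invariants of a given order. For immersed curves and a filtration in the spirit of Goussarov, Bar-Natan and Zung \cite{BZ} proposed an upper bound by diagrams and relations and a lower bound by configuration space integrals, and asked whether the two agree. Dobrinskaya and Turchin \cite{DT} calculated the homology of the configuration spaces that enter the corresponding spectral sequences for long immersions.

Here we calculate the entire filtration of \cite{V}. Let $\F_n$ be the space of rational invariants of order $\le n$. Denote $\dim\F_n/\F_{n-1}$ by $D_n$ for doodles and by $I_n$ for I-doodles of a fixed winding number. Let $\varphi$ and $\mu$ be the Euler and M\"obius functions, and put
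$$M_d=\frac1d\sum_{j\mid d}\mu(d/j)\,q^{-j},\qquad M_{d/2}=0\ \text{ for odd } d .$$
Let $\LL$ be the operator, linear over series in $q$, with $\LL(1)=0$ and $\LL(z^K)=(K-1)!$. For $\delta=0,1$ put
\begin{multline*}
G_\delta(q)=\sum_{d\ge1}\frac{\varphi(d)}d\,\LL\Big[e^z
\Big(1-(1-\delta q^{2d})\,dq^dz+\tfrac12(1-\delta q^d)^2(dq^dz)^2\Big)^{M_d}\\
\times\Big(1-\tfrac12(1-\delta q^d)\,dq^dz\Big)^{M_{d/2}}\Big].
\end{multline*}
This is a well-defined power series in $q$, see \S\ref{gf}.

\begin{theorem}\label{count}
For doodles, and for I-doodles of any winding number,
$$\sum_{n\ge1}D_nq^n=\frac{G_1(q)}{1-q}-\frac{q^2}{(1-q)^2},\qquad\sum_{n\ge1}I_nq^n=G_0(q).$$
\end{theorem}

The first values follow; the columns $n\le4$ are the two theorems of \cite{V}.
$$
\begin{array}{c|cccccccccc}
n&1&2&3&4&5&6&7&8&9&10\\ \hline
D_n&0&0&0&1&1&10&63&656&7522&97935\\
I_n&0&1&1&5&14&107&796&7659&83153&1028299
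\end{array}
$$

\begin{theorem}\label{asym}
As $n\to\infty$,
$$I_n\sim\frac{n!}{2\sqrt\pi\;n^{3/2}\,(\ln2)^{n-1/2}},\qquad D_n\sim e^{-2}I_n .$$
\end{theorem}

Behind these formulas is an analogue of the theorems of Kontsevich and Goussarov on knot invariants. For an invariant $v$, let $\partial^mv$ be its $m$-fold difference, defined on curves with $m$ triple points. In \S\ref{words} we define finite-dimensional spaces $A_{m,k}$ by explicit generators and relations. Linear functions on $A_{m,k}$ are called {\em weight systems} of type $(m,k)$. Degrees and symbols of functions such as $\partial^mv$ are defined in \S\ref{degsym}.

\begin{theorem}\label{main}
The following holds for doodles and for I-doodles of any winding number. Let $m\ge1$.

a) If $v\in\F_n$ and $\partial^{m+1}v=0$, then $\partial^mv$ has degree $\le n-2m$. If its degree is $k$, then its symbol is a weight system of type $(m,k)$.

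b) Every weight system of type $(m,k)$ arises in this way from an invariant of order $\le 2m+k$. This invariant is a sum over the sets of at most $m$ crossings of the curve, see \eqref{state}.

c) For $n\ge1$ we have $\dim\F_n/\F_{n-1}=\sum_{2m+k=n}\dim A_{m,k}$.
\end{theorem}

The idea is as follows. A curve with $m$ marked multiple points defines a cyclic word, up to the action of the pure braid group. Since the curve passes through all the marked points, the corresponding infinitesimal action is free (for doodles, modulo the center). Freeness is used three times: to pass from triple points to double points, to lift infinitesimal invariants to actual ones, and to count.

Several ingredients have predecessors. Sums over crossings, weighted by windings of the curve around them, are the method of \cite[\S1.3]{V}, \cite{M1}, \cite{M2}. The use of independent modifications, and the plan of comparing diagrams of triple points with diagrams of double points, appear in \cite{BZ}. Conditions (ii) and (iii) of \S\ref{ind} are the usual conditions on subdiagram sums \cite{GPV}, \cite{Mo}. The base point correction in \S\ref{formula} follows Shumakovich \cite{Sh}.

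The invariants we construct have bounded denominators, so $D_n$ and $I_n$ are also the ranks for integer-valued invariants. We do not treat torsion coefficients or the higher cohomology groups considered in \cite{V}.

\section{Elementary theory}

We treat two cases together. In {\em case D} a {\em curve} is any smooth map $\phi:S^1\to\R^2$, and $\delta=1$. In {\em case I} it is an immersion with a fixed winding number, and $\delta=0$. In both cases the space of curves is connected. By \cite[Proposition 1]{V}, an invariant is a function on generic curves preserved by isotopies, by the birth of two crossings at a self-tangency and, in case D, by the birth of a small curl.

\subsection{Orders of invariants.}\label{order}

A {\em regular quasidoodle} is an immersed curve whose branches at every multiple point are pairwise transverse. Its {\em complexity} is $\sum(a-1)$, the sum being over the points of multiplicity $a\ge3$.

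Number the branches at each such point and choose discs $O_a\supset\dots\supset O_3$ around it, each much smaller than the previous one. For $j=a,\dots,4$ push the $j$-th branch slightly to the left or to the right inside $O_j$, so that it misses $O_{j-1}$. Finally, inside $O_3$ push one of the first three branches to either side of the crossing of the other two. Up to isotopy, the two results do not depend on which of the three is pushed. The alternating sum of the values of an invariant over all these choices of sides is, up to sign, a {\em characteristic number} of \cite[\S2.1]{V}. The invariant has {\em order $\le n$} if these numbers vanish whenever the complexity exceeds $n$.

We fix a sign at a triple point with numbered branches. Replace the branches by lines $\ell_\alpha=0$, where $\ell_\alpha(p)=\det(v_\alpha,p)-c_\alpha$ and $v_\alpha$ is the tangent vector. Thus $\ell_\alpha>0$ on the left of the line. The function
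\begin{equation}\label{kappa}
\kappa_{123}=\det(v_1,v_2)\ell_3+\det(v_2,v_3)\ell_1+\det(v_3,v_1)\ell_2
\end{equation}
does not depend on $p$ and is skew-symmetric in the indices. It equals $\det(v_1,v_2)\ell_3(x_{12})$, where $x_{12}$ is the crossing of the first two lines. Call a resolution {\em positive} if $\kappa_{123}>0$. For a regular quasidoodle with $m$ triple points and otherwise only double points, $\partial^mv$ is the sum of the values of $v$ on the $2^m$ resolutions, taken with these signs.

\subsection{Cyclic words and weight systems.}\label{words}

Fix $m$ {\em colours} and a vector $r=(r_1,\dots,r_m)$, $r_i\ge0$. The letters of colour $i$ are $X_i$ and the {\em vertices} $e_{i\alpha}$, $1\le\alpha\le r_i$. Let $\tO(r)$ be the $\Q$-span of the cyclic words which contain every vertex exactly once and every colour at least once. In case D we impose the relations
\begin{equation}\label{Drel}
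X_ie_{i\alpha}=e_{i\alpha}X_i,\qquad e_{i\alpha}e_{i\beta}=0
\end{equation}
on adjacent letters. The {\em length} of a word is the number of its letters, and its {\em degree} is the number of letters $X$.

Let $\Omega(r)$ be the quotient of $\tO(r)$ in which renumbering the vertices of one colour multiplies a word by the sign of the permutation. There are two kinds of operators on these spaces.

1) The operator $\iota_i$ lowers $r_i$ by one. It is the sum over $\alpha$, with signs $(-1)^{\alpha-1}$, of the substitutions $e_{i\alpha}\mapsto X_i$. The other vertices keep their order.

2) For $i\ne j$, the derivation $t_{ij}=t_{ji}$ sends each letter $y$ of colour $i$ to $X_jy-yX_j$, each letter $y$ of colour $j$ to $X_iy-yX_i$, and the other letters to zero. It acts on $\tO(r)$ as well.

The $\iota_i$ commute with one another and with all $t_{jl}$.

\begin{definition}
$A_{m,k}$ is the part of degree $k$ of the quotient of $\Omega(3,\dots,3)$ by the images of all maps $\iota_i:\Omega(3,\dots,4,\dots,3)\to\Omega(3,\dots,3)$, by the images of all $t_{ij}$, and by the action of the group $S_m$ permuting the colours.
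\end{definition}

A word of degree $k$ in $\Omega(3,\dots,3)$ describes a quasidoodle of complexity $2m+k$: it has $m$ triple points, with $k$ further branches passing through them. In case D we have $A_{1,k}=0$ by \eqref{Drel}.

\section{Cyclic words as modules over the braid algebra}

In this section $m\ge2$ in case D.

\subsection{The algebra of infinitesimal braids.}\label{braid}

The Lie algebra $\ft=\ft_m$ has generators $t_{ij}=t_{ji}$ of degree 1 and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Our derivations satisfy these relations. Let $U$ be the enveloping algebra of $\ft$, and $P_m$ the pure braid group. We use the following facts \cite{K}, \cite{FR}.

The graded algebra associated with the powers of the augmentation ideal of $\Q[P_m]$ is $U$, the standard generators corresponding to the $t_{ij}$. The algebra $\ft$ is an iterated semidirect product of free Lie algebras of ranks $1,\dots,m-1$. It is the direct sum of the line spanned by the central element $c=\sum_{i<j}t_{ij}$ and such a product with ranks $2,\dots,m-1$.

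Put $U'=U$ in case I and $U'=U/(c)$ in case D. It follows that $U$ has Hilbert series $\prod_{j<m}(1-jq)^{-1}$, and that $U'$ has global dimension at most $m-1$. All our modules are graded by length, so the projective ones are free.

\subsection{Freeness.}

Suppose that $r_1\ge1$. In case I put $\Omega^\flat=\tO(r)$. In case D let $\Omega^\flat$ be the span of the same cyclic words modulo the relations
$$X_ie_{i\alpha}=e_{i\alpha}X_i\quad\text{for }(i,\alpha)\ne(1,1),\qquad e_{i\alpha}X_i^se_{i\beta}=0\quad(s\ge0).$$
It is a $U$-module, since $t_{ij}$ acts on any subword of one colour as a commutator or as zero.

\begin{proposition}\label{free}
The $U$-module $\Omega^\flat$ is free. For every $r\ne0$ the $U'$-module $\Omega(r)$ is free.
\end{proposition}

\begin{proof}
Write each cyclic word as a linear word $e_{11}u$. A {\em run} is a maximal segment of one colour. In case D a run of $u$ contains at most one vertex, and we write this vertex first. The nonzero words so written form a basis of $\Omega^\flat$.

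Call a letter {\em initial} if it is the first letter of its colour. Let $p(w)=(p_1<\dots<p_m)$ be the positions of the initial letters of a word $w$. Call $w$ {\em reduced} if no initial letter is immediately preceded by a non-initial letter $X$.

We claim that the reduced words generate the module. Suppose that in $w$ a non-initial $X_i$ stands just before the initial letter of colour $j$. Delete it, obtaining a word $w'$. Let $p(w')=(p_1,\dots,p_m)$, with the colour $j$ starting at $p_s$. Then $p(w)$ begins with $p_1,\dots,p_{s-1},p_s+1$. One term of $t_{ij}w'$ is $w$. Each of the other terms is of one of two kinds.

A) A letter is inserted after the position $p_s$. This includes the insertion before $e_{11}$, which means at the end of the word. The new sequence begins with $p_1,\dots,p_s$.

B) A letter $X_j$ is inserted so as to occupy a position $a$ with $p_{l-1}<a\le p_l$, $2\le l\le s$. The first $s$ terms of the new sequence are
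$$p_1,\dots,p_{l-1},\ a,\ p_l+1,\dots,p_{s-1}+1,$$
and they do not exceed $p_1,\dots,p_s$ respectively.

So, modulo $\ft\,\Omega^\flat$, the word $w$ is a combination of words of the same length with lexicographically smaller $p$. The claim follows by induction.

Every basis word is obtained in exactly one way from a reduced word by inserting, before the $s$-th initial letter for each $s\ge2$, an arbitrary string of letters $X$ of the $s-1$ earlier colours. In case D these insertions and the inverse deletions preserve the basis, because the letter after the string has a new colour. Hence the Hilbert series of $\Omega^\flat$ is that of the reduced words multiplied by $\prod_{j<m}(1-jq)^{-1}$. The surjection onto $\Omega^\flat$ from the free module on the reduced words is therefore an isomorphism.

The element $c$ sends a letter $y$ of colour $i$ to $[\sum_jX_j,y]-[X_i,y]$, and the inner derivation acts on cyclic words as zero. So in case D it acts as zero on every $\tO(r)$. On $\Omega^\flat$ it replaces $e_{11}$ by $[e_{11},X_1]$, so that $\tO(r)=\Omega^\flat/c\,\Omega^\flat$. Thus in both cases $\tO(r)$ is free over $U'$, and so is its direct summand $\Omega(r)$. Any colour with $r_i\ge1$ can play the role of the first.
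\end{proof}

\subsection{From triple points to double points.}

For a nonempty finite set $B$ put $\Lambda^r(B)=\Lambda^r\Q^B$. Let $Z^r(B)\subset\Lambda^r(B)$ be the kernel of the contraction with the sum of coordinates; in particular $Z^0=\Lambda^0$. For $r\ge1$ the contraction gives an exact sequence
\begin{equation}\label{kos}
0\to Z^r\to\Lambda^r\to Z^{r-1}\to0 .
\end{equation}
If each $E_i$ is $\Lambda^{r_i}$ or $Z^{r_i}$, consider the space of coinvariants
\begin{equation}\label{dec}
\langle E_1,\dots,E_m\rangle=\bigoplus_N\Big(\bigoplus_\chi\bigotimes_{i=1}^mE_i(\chi^{-1}(i))\Big)_{\Z/N}.
\end{equation}
In case I, $\chi$ ranges over the colourings of $\Z/N$ which use all $m$ colours. In case D we also require that adjacent elements have different colours, and $\chi$ includes a choice of a positive length for each element.

The elements of $\Z/N$ stand for the letters of a cyclic word in case I and for its runs in case D. Thus $\langle\Lambda^{r_1},\dots,\Lambda^{r_m}\rangle=\Omega(r)$, and $\iota_i$ is the contraction in the $i$-th argument. The construction is exact in each argument. So all the spaces \eqref{dec} are $U'$-modules, being intersections of kernels of some $\iota_i$. Put
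$$Z=\langle Z^2,\dots,Z^2\rangle\subset\Omega(2,\dots,2).$$

\begin{proposition}\label{split}
The $U'$-module $Z$ is free and is a direct summand of $\Omega(2,\dots,2)$. The map $\iota=\iota_1\cdots\iota_m$ identifies $A_{m,k}$ with the part of length $3m+k$ of $(Z/\ft Z)_{S_m}$.
\end{proposition}

\begin{proof}
The second assertion holds because $\Lambda^4\to\Lambda^3\to Z^2\to0$ is exact.

If some argument in \eqref{dec} is $\Lambda^r$ with $r\ge1$, then the module is free. This follows from Proposition \ref{free} by induction on the sum of the indices of the arguments of the form $Z^r$. Indeed, in the sequence induced by \eqref{kos} the last two terms are free by induction, and hence so is the first.

Now \eqref{kos} shows that $\langle Z^{r_1},\dots,Z^{r_m}\rangle$ is a $(\sum r_i)$-th syzygy module of $\langle Z^0,\dots,Z^0\rangle$. By \S\ref{braid} it is free as soon as $\sum r_i\ge m-1$.

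Pass from $Z$ to $\Omega(2,\dots,2)$ by replacing the arguments $Z^2$ with $\Lambda^2$ one at a time. The first cokernel is $\langle Z^1,Z^2,\dots,Z^2\rangle$, and each of the others has an argument $\Lambda^2$. All of them are free, so all the inclusions split.
\end{proof}

\section{Marked curves}

\begin{definition}
A {\em marked curve} of type $r$, where all $r_i\ge2$, is a curve $\phi$ with distinct points $x_1,\dots,x_m\in\R^2$ such that $\phi^{-1}(x_i)$ consists of $r_i$ numbered points, at which $\phi'\ne0$. These preimages are its {\em vertices}; they divide $S^1$ into {\em arcs}. A {\em class} is an equivalence class under smooth deformations of marked curves. A {\em trivial loop} is an arc from $x_i$ to $x_i$ which can be homotoped into a small neighbourhood of $x_i$ without crossing marked points.
\end{definition}

Marked points move during a deformation, branches may be tangent at them, and arbitrary multiple points are allowed elsewhere. In particular, we may {\em turn a branch} at $x=x_i$ by any angle $\beta$. This means replacing $\phi(t)$ by $x+e^{\sqrt{-1}\,\beta b(t)}(\phi(t)-x)$, where $b$ is a cutoff function with small support, equal to 1 near the vertex. Turning takes immersions to immersions and can be done in compact families.

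\subsection{Coding by words.}

Let $\Gamma$ be the set of cyclic words containing each $e_{i\alpha}$ once and any number of letters $g_1^{\pm1},\dots,g_m^{\pm1}$, modulo cancellation. In Artin's representation a pure braid sends $g_i$ to $\lambda_ig_i\lambda_i^{-1}$, where $\lambda_i$ is fixed by requiring that the exponent sum of $g_i$ in it be zero. Let the braid also send $e_{i\alpha}$ to $\lambda_ie_{i\alpha}\lambda_i^{-1}$. This defines an action of $P_m$ on $\Gamma$.

Call the substitution $e_{i\alpha}\mapsto g_ie_{i\alpha}g_i^{-1}$ at one vertex a {\em twist}. For one of the two full twists in $P_m$ we have $\lambda_i=g^{-1}g_i$, where $g$ is the loop around all the punctures. So this braid acts on cyclic words as the simultaneous twist at all vertices.

\begin{lemma}\label{code}
The classes of marked curves correspond bijectively to the elements of $\Gamma$ modulo $P_m$ in case I, and modulo $P_m$ and all twists in case D.
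\end{lemma}

\begin{proof}
Call a marked curve {\em normal} if $x_i=(i,0)$ and the tangent vectors at all vertices point to the right. In case I require also that the total rotation of the tangent vector be zero along every arc except the one ending at $e_{11}$. By an isotopy and turning of branches, every class contains a normal curve.

Cut the plane along the rays going down from the $x_i$. Going along a normal curve, record its vertices, and record $g_i$ or $g_i^{-1}$ when it crosses the $i$-th cut to the right or to the left. Every word occurs; in case I we add curls to get the required rotations. Normal curves with the same word have homotopic arcs, and so lie in one class. In case I this uses Smale's theorem \cite{Sm}: immersed paths in a plane domain with the same end germs, homotopy class and total rotation are regularly homotopic relative to the ends.

A full turn of a branch changes the word by a twist. A pure braid is realized by an isotopy of the plane which is at all times a translation near the marked points. The final map of this isotopy preserves normality and acts on words as above.

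Conversely, take a deformation between two normal curves. Compose it with such an isotopy to make the marked points fixed, and then turn the branches so as to keep the tangent vectors horizontal. In the resulting deformation the word is constant. Hence the two original words differ by a braid and by twists. In case I the rotations along the arcs are also constant, so all the branches have been turned by the same angle. The twists then amount to a power of the full twist.
\end{proof}

The curves with a trivial loop correspond to the words containing some $e_{i\alpha}g_i^se_{i\beta}$.

\subsection{Degrees and symbols.}\label{degsym}

A {\em modification} of a marked curve changes it on one closed interval free of vertices, so that the result is a marked curve with the same marked points and vertices. In case I it preserves the rotation along every arc. Any $s$ modifications on disjoint intervals give a {\em cube} of marked curves $\phi_\eps$, $\eps\in\{0,1\}^s$. A function on marked curves has {\em degree $\le k$} if its alternating sums over all $(k+1)$-dimensional cubes vanish. Equivalently, on every cube it is a polynomial of degree $\le k$ in $\eps$. A function of negative degree is zero.

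A {\em realization} of a cyclic word $u$ of degree $k$ is a curve which passes through distinct points $x_1,\dots,x_m$, with nonzero speed, in the order given by the colours of $u$. Push each of the $k$ branches corresponding to a letter $X_i$ off $x_i$ to both sides, with sign $+$ if $x_i$ is then on its left and $-$ otherwise. This gives an alternating sum over a $k$-dimensional cube, which we call a {\em resolution} of $u$.

Call a function {\em admissible} if it depends only on the class and, in case D, vanishes on curves with a trivial loop.

\begin{proposition}\label{symbol}
a) Let $f$ be admissible of degree $\le k$. Its value on a resolution of a word $u$ of degree $k$ depends only on $u$. These values define a linear function on the part of degree $k$ of $\tO(r)/\ft\,\tO(r)$, the {\em symbol} of $f$. The symbol is zero if and only if $f$ has degree $\le k-1$.

b) Every linear function on this space is such a symbol.
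\end{proposition}

\begin{proof}
a) Let $J^k\subset\Q[\Gamma]$ be spanned by the words with $k$ factors $g_i-1$ inserted. The Magnus expansion $g_i\mapsto1+X_i$ identifies $J^k/J^{k+1}$ with the span of the cyclic words of degree $k$.

Each spanning element of $J^k$ is represented by a resolution, hence by a $k$-dimensional cube. Conversely, the curves of any $k$-dimensional cube can be made normal simultaneously. Their words then differ by independent replacements of $k$ subwords, so the alternating sum lies in $J^k$. Thus $f$ has degree $\le k$ exactly when it vanishes on $J^{k+1}$.

After this normalization, a resolution of $u$ is obtained from $u$ by substituting $g_i-1$ for $X_i$ and inserting group elements between the letters. So its class in $J^k/J^{k+1}$ is $u$. In case D the symbol respects \eqref{Drel}, since $f$ is invariant under twists and vanishes on trivial loops.

For the standard generator $a_{ij}\in P_m$, suitably oriented, we have $\lambda_i\equiv g_j$, $\lambda_j\equiv g_i$ and all other $\lambda_l\equiv1$ modulo commutators. Hence $a_{ij}-1$ induces the map $t_{ij}:J^{k-1}/J^k\to J^k/J^{k+1}$, and the symbol vanishes on its image.

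b) In case D we may suppose that $m\ge2$, since otherwise $\tO(r)=0$. Let $V=\Q[\Gamma]$ in case I. In case D let $V$ be the quotient of $\Q[\Gamma]$ by the twists at all vertices except $e_{11}$ and by the words with a trivial loop. This is a filtered $P_m$-module, and the Magnus expansion identifies its associated graded module with $\Omega^\flat$.

Let $\mathcal B$ be the free basis of $\Omega^\flat$ given by Proposition \ref{free}, and lift it to $V$. The resulting filtered map $\Q[P_m]\otimes\Q\mathcal B\to V$ is an isomorphism on associated graded spaces. It is therefore an isomorphism modulo the $(k+1)$-st terms of the filtrations.

Given a linear function $W$, define $f(\pi\otimes b)$, for $\pi\in P_m$ and $b\in\mathcal B$, to be $W(b)$ if $b$ has degree $k$, and zero otherwise. This gives a $P_m$-invariant function on $V$ which vanishes on $J^{k+1}$ and induces $W$. In case D, invariance under the full twist supplies the missing invariance under the twist at $e_{11}$. By Lemma \ref{code}, $f$ is admissible.
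\end{proof}

\section{Symbols of invariants are weight systems}

We prove Theorem \ref{main}a. Let $v\in\F_n$ and $\partial^{m+1}v=0$. We regard $\partial^mv$ as a function on generic marked curves of type $(3,\dots,3)$.

\begin{lemma}
The function $\partial^mv$ extends to an admissible function of degree $\le n-2m$.
\end{lemma}

\begin{proof}
In a generic deformation of marked curves, some two branches at each marked point are transverse at any given instant. So, locally in time, we can resolve the marked points continuously by pushing the third branch. The value of $\partial^mv$ can then jump only when an additional triple point appears. The jump is a value of $\partial^{m+1}v$, which is zero. Hence $\partial^mv$ depends only on the class.

Consider a class with a trivial loop in case D. By turning a branch and shrinking the loop, we may suppose that it is a small simple curl, with the third branch passing through its crossing. Resolve this point by pushing the third branch. In either resolution the curl can be contracted to its crossing and removed, since that crossing stays off the third branch. Two embedded arcs remain in a disc, and they cannot form a triple point. So the two resolutions are equivalent, and $\partial^mv=0$ on this class.

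The value of $\partial^mv$ on a spanning element of $J^k$ is, up to sign, a characteristic number of a quasidoodle of complexity $2m+k$. It vanishes if $k>n-2m$.
\end{proof}

The function $\partial^mv$, and hence its symbol, is symmetric in the colours and skew-symmetric in the vertices of each colour. The symbol vanishes on the images of the $t_{ij}$ by Proposition \ref{symbol}. It remains to check the relations $\iota_i$.

\begin{lemma}
Let $\phi$ be a generic marked curve of type $(4,3,\dots,3)$. Let $\phi_\alpha^+$ and $\phi_\alpha^-$ be obtained by pushing the $\alpha$-th branch off $x_1$, so that $x_1$ is on its left and on its right respectively. Then
$$\sum_{\alpha=1}^4(-1)^\alpha\big(\partial^mv(\phi_\alpha^+)-\partial^mv(\phi_\alpha^-)\big)=0 .$$
\end{lemma}

\begin{proof}
Straighten the four branches near $x_1$. Their parallel shifts, modulo common translations, form a plane. In it the triple points occur on the four lines $\kappa_{\alpha\beta\gamma}=0$. Consider the area form
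$$\omega=\frac{d\kappa_{124}\wedge d\kappa_{123}}{\det(v_1,v_2)}=d\big(\ell_4(x_{12})\big)\wedge d\kappa_{123}.$$
The first expression changes sign under the transpositions $(12)$ and $(34)$. The second is invariant under the cycle $(123)$, since $\ell_4(x_{12})-\ell_4(x_{23})$ is proportional to $\kappa_{123}$. So $\omega$ is skew-symmetric in all four indices.

Resolve the other $m-1$ marked points, and follow the corresponding alternating sum of values of $v$ around a circle in the plane oriented by $\omega$. The two jumps at the line $\kappa_{123}=0$ add up to $\partial^mv(\phi_4^+)-\partial^mv(\phi_4^-)$. By skew symmetry the other three lines give the other three terms. The total jump is zero.
\end{proof}

Apply this identity to each term of a resolution of a word of degree $k-1$ and type $(4,3,\dots,3)$. It says that the symbol in degree $k$ vanishes on the image of this word under $\iota_1$. Theorem \ref{main}a is proved.

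\section{Construction of invariants}

Fix a nonzero weight system $W$ of type $(m,k)$, and put $n=2m+k$. In case D we have $m\ge2$. By Proposition \ref{split}, $W=\overline W\circ\iota$ for a linear function $\overline W$ on the part of degree $k+m=n-m$ of $\Omega(2,\dots,2)$ which vanishes on the images of the $t_{ij}$. By averaging we may take $\overline W$ to be $S_m$-invariant.

Proposition \ref{symbol} gives an admissible function $f$ of degree $\le n-m$ with symbol $\overline W$. Averaging again, we make $f$ symmetric in the marked points and skew-symmetric in the two vertices of each.

The signed sum of $f$ over all sets of $m$ crossings need not be an invariant, because a set may contain both crossings born at a self-tangency. We correct it by terms with fewer crossings.

\subsection{Rigid classes.}

All marked curves in this section have type $(2,\dots,2)$, with a varying number $l$ of marked points. A {\em rigid class} is a deformation class of those whose branches are transverse at all marked points. The sign $\sgn x_i$ of such a point is the orientation of its ordered pair of tangent vectors.

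Consider the path along the curve from the first vertex of $x_i$ to the second. Let $\theta_i\in\R$ be the total rotation of its tangent vector in case I, and its total winding angle around $x_i$ in case D. In both cases $\theta_i$ is continuous in deformations, and $\theta_i\in\pi\Z$ exactly when the branches at $x_i$ are tangent. Turning the second branch at $x_i$ by $\beta$ adds $\beta$ to $\theta_i$ and does not change the other $\theta_j$.

By turning branches, any deformation can therefore be replaced by one with the same ends in which all $\theta_i$ vary linearly. Hence {\em the rigid classes correspond bijectively to the pairs $(C,\nu)$}, where $C$ is a class and $\nu\in\Z^l$, $\nu_i=\lfloor\theta_i/\pi\rfloor$.

Call a marked point {\em flat} if near it both branches run along the same straight segment. Replace one of them by the graph of a small function over the segment, and mark some simple zeros of this function instead of the old point. We call this a {\em splitting} and denote it by the signs of the derivative at the marked zeros: $(+)$, $(-)$, $(+-)$, and so on. If the other marked points are transverse, the rigid class of the result depends only on these signs.

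\subsection{The correcting terms.}\label{ind}

Put $F_m=f\cdot\prod_i\sgn x_i$, and $F_l=0$ for $l>m$.

\begin{proposition}\label{corr}
There are functions $F_l$, $1\le l<m$, on rigid classes with $l$ marked points, such that for all $l\ge1$:

\noindent{\rm(i)} $F_l$ does not depend on the numbering of points and vertices, except possibly for $l=1$ in case D;

\noindent{\rm(ii)} for every curve with one flat and $l-1$ transverse marked points,
$$F_l(+)+F_l(-)=-F_{l+1}(+-)=-F_{l+1}(-+);$$
{\rm(iii)} in case D, $F_l=0$ if, for some $i$, the path defining $\theta_i$ is a trivial loop and $|\theta_i|<\pi$;

\noindent{\rm(iv)} $F_l$ has degree $\le n-l$.
\end{proposition}

\begin{proof}
The conditions hold for $l\ge m$. Suppose that $F_{l+1},F_{l+2},\dots$ satisfy them.

{\em The equations.} Let $\mathbf e_i$ be the basis vectors of $\Z^l$. Given $(C,\nu)$ and $i$, take a curve of class $C$ with $x_i$ flat, $\theta_i=\pi\nu_i$, and $\pi\nu_j<\theta_j<\pi(\nu_j+1)$ for $j\ne i$. Let $B_i(C,\nu)$ be the value of $F_{l+1}$ on its splitting $(+-)$. As above, any two such curves are joined by a deformation through such curves. Moreover, (ii) for $l+1$, applied at the second and at the first of two points on the segment, gives
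$$F_{l+1}(+-)=-F_{l+1}(++)-F_{l+2}(+-+)=F_{l+1}(-+).$$
So $B_i$ is well defined. The splittings $(+)$ and $(-)$ have the rigid classes $(C,\nu)$ and $(C,\nu-\mathbf e_i)$, in some order. Thus (ii) is the system
\begin{equation}\label{diff}
F_l(C,\nu)+F_l(C,\nu-\mathbf e_i)=-B_i(C,\nu).
\end{equation}
It prescribes the first differences of $(-1)^{\sum\nu_j}F_l(C,\nu)$ on $\Z^l$. Its compatibility conditions are
$$B_i(C,\nu)+B_i(C,\nu-\mathbf e_j)=B_j(C,\nu)+B_j(C,\nu-\mathbf e_i),\qquad i\ne j.$$
They hold by (ii) for $l+1$: both sides equal minus the value of $F_{l+2}$ on a curve in which both $x_i$ and $x_j$ are split into two points. Let $F'$ be the unique solution of \eqref{diff} with $F'(C,0)=0$ for all $C$.

{\em Condition} (iii). Suppose that in $C$ the path defining $\theta_i$ is a trivial loop, and let $\nu_i=0$. For $j\ne i$ we have $B_j(C,\nu)=0$, by (iii) for $l+1$. So $F'(C,\nu)=0$ on the hyperplane $\nu_i=0$.

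Also $B_i(C,\nu)=0$. Indeed, a trivial loop with $\theta_i=0$ can be deformed to run along a short segment and back. After the splitting, the new point nearer to the tip carries a trivial loop with winding angle less than $\pi$ in absolute value. Hence $F'$ vanishes for $\nu_i=-1$ too, which proves (iii) for $F'$.

{\em Condition} (iv). Take a cube $\phi_\eps$ with rigid classes $(C_\eps,\nu(\eps))$, and put $d=n-l-1$. Turning of branches and splitting are done near the vertices, so they take cubes to cubes.

In case I, $\nu(\eps)$ is constant. By \eqref{diff}, $F'(\phi_\eps)$ is a fixed signed sum of terms $B_i(C_\eps,\nu')$, and each of these has degree $\le d$ in $\eps$.

In case D, $\nu(\eps)$ is an affine function of $\eps$ which is constant modulo 2. Fix $a\in\{0,1\}^l$. We claim that
$$B_i\big(C_\eps,\nu(\eps)+a+2s\big),\qquad s\in\Z^l,$$
is a polynomial of degree $\le d$ in $(\eps,s)$. Increasing $s_j$ by 1 amounts to two modifications: we insert a loop around $x_j$ shortly before its second vertex, and the inverse loop shortly after it. (For $j=i$ the loops surround both new points.) Any number of these modifications can be placed on disjoint intervals, away from those of the cube. So all differences of order $d+1$ vanish by (iv) for $l+1$, which proves the claim.

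Consequently $B_i(C_\eps,\nu')$ is a polynomial of degree $\le d$ in $(\eps,\nu')$ on each residue class of $\nu'$ modulo 2. Sum \eqref{diff} along the path from $0$ to $\nu$ which changes the coordinates one after another. We find that $F'(C_\eps,\nu)$ is a polynomial of degree $\le d+1$ in $(\eps,\nu)$ on each residue class. Substituting $\nu=\nu(\eps)$ gives (iv).

{\em Condition} (i). In case I let $F_l$ be the average of $F'$ over all numberings. In case D put $F_1=F'$. In case D with $l\ge2$, at most one of the two paths joining the vertices of a marked point is free of other vertices. Average $F'$ over the numberings in which every such path goes from the first vertex to the second. This set of numberings is defined by the cyclic arrangement of the vertices alone, so (ii)--(iv) are preserved.
\end{proof}

\subsection{The formula.}\label{formula}

Let $\phi$ be a generic curve with a base point $*$ which is not a crossing. Number the two branches at each crossing in the order of passage from $*$. The {\em index} of a region of the complement is the winding number of $\phi$ around it. Let $\ind(*)$ be the index of the region to the left of $*$. For a crossing $x$, let $\ind(x)$ be the mean of the indices of the four adjacent regions. Put
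\begin{equation}\label{state}
v(\phi)=F_0(\ind(*))+\sum_{S\ne\emptyset}F_{|S|}(\phi,S),
\end{equation}
where $S$ ranges over the sets of crossings, taken as marked points.

In case I put $F_0=0$. In case D let $\bar F_1$ be $F_1$ with the two vertices interchanged. Both satisfy (ii) with the same $F_2$, so $(F_1-\bar F_1)\sgn x$ depends only on the class. By Lemma \ref{code}, this class is determined by the total winding angle of the two arcs around $x$, which is $2\pi\ind(x)$. Thus
$$F_1-\bar F_1=\sgn x\cdot o(\ind(x))$$
for some function $o:\Z\to\Q$. Choose $F_0$ with $F_0(i+1)-F_0(i)=-o(i)$.

\begin{proposition}
The function $v$ is an invariant of order $\le n$. Moreover, $\partial^{m+1}v=0$ and the symbol of $\partial^mv$ is $W$.
\end{proposition}

\begin{proof}
{\em Invariance.} In case I the base point plays no role. In case D let it move forward through a crossing $x$ of index $i$. If $\sgn x=1$ before the move, the term $S=\{x\}$ decreases by $o(i)$, and $\ind(*)$ changes from $i+1$ to $i$. So $v$ is unchanged. If $\sgn x=-1$, both changes are reversed.

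We may now keep $*$ away from any given move. The terms in which $S$ contains no newborn crossing do not change. At a self-tangency the new terms cancel in triples by (ii). At the birth of a curl they vanish by (iii).

{\em The order.} Take a quasidoodle of complexity greater than $n$ and its resolutions from \S\ref{order}, with $*$ outside the discs. The first term of \eqref{state} is the same for all resolutions. Their crossings are in natural bijection, since any two branches at a multiple point cross once. It suffices to show that each set $S$ contributes zero to the alternating sum.

If at some multiple point $S$ contains none of the crossings of the first three branches, then the choice in $O_3$ does not affect the rigid class. The contribution is then zero. Suppose that this happens nowhere.

Consider a point of multiplicity $a$ near which $S$ has $b$ elements. For $j\ge4$, call the choice in $O_j$ {\em free} if $S$ contains no crossing of the $j$-th branch with an earlier one. Changing a free choice is a modification, since the crossings with later branches lie outside $O_j$. Call the choice in $O_3$ free if $S$ contains exactly one crossing of the first three branches. Changing it is a modification of the remaining branch.

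At most $b-1$ of the $a-2$ choices are not free, so at least $a-1-b$ are free. In total, more than $n-|S|$ choices are free, and the corresponding intervals are disjoint. By (iv) the alternating sum over these choices vanishes, whatever the other choices are.

{\em The symbol.} As we have seen, a set $S$ contributes to $\partial^jv$ only if it has an element near each of the $j$ triple points. Hence $\partial^{m+1}v=0$, and $\partial^mv$ involves only $F_m$, with one crossing chosen near each triple point.

Number the branches of the chosen crossing as $(1,2)$, $(2,3)$ or $(3,1)$. By \eqref{kappa}, the product of its sign and the sign of the resolution is $+1$ exactly when it lies to the left of the remaining branch. These are the signs in the definitions of $\iota_i$ and of a resolution of a word. So the value of $\partial^mv$ on a resolution of a word $u$ of degree $k$ is $\overline W(\iota u)=W(u)$.
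\end{proof}

This proves Theorem \ref{main}b. To prove part c, let $\F_{n,m}\subset\F_n$ consist of the invariants with $\partial^{m+1}v=0$. Then $\F_{n,0}$ consists of the constants, and $\F_{n,m}=\F_n$ for $2m+2>n$. The map $\partial^m$ embeds $\F_{n,m}/\F_{n,m-1}$ in the space of admissible functions of degree $\le n-2m$. Filter its image by degree. By parts a and b and Proposition \ref{symbol}, the successive quotients are the spaces $A_{m,k}^*$, $0\le k\le n-2m$. Therefore
$$\dim\F_n=1+\sum_{2m+k\le n}\dim A_{m,k},$$
and Theorem \ref{main} is proved.

\begin{remark}
The function $f$ is a finite rational combination of Magnus coefficients, which are integers. Each $F_l$ is obtained from $F_{l+1}$ by summation and one averaging. Hence the invariants \eqref{state} have bounded denominators.
\end{remark}

\section{Calculation of the numbers of invariants}

\subsection{Traces.}

For $\sigma\in S_m$ acting on a graded space $E$, write $\tr(\sigma|E)=\sum_jq^j\tr(\sigma|E_j)$. Let $m_l$ be the number of cycles of $\sigma$ of length $l$, and put
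$$L_\sigma=\prod_l\prod_{j=0}^{m_l-1}l\,q^l(M_l-j).$$
By Lehrer's formula \cite{L}, $L_\sigma=\sum_j(-q)^j\tr(\sigma|H^j(P_m;\Q))$. By Kohno's theorem \cite{K}, $H^j(\ft)$ is $H^j(P_m;\Q)$ and is concentrated in degree $j$. Hence $\tr(\sigma|U)=1/L_\sigma$, and $\tr(\sigma|U')=(1-\delta q)/L_\sigma$.

Since $Z$ is free, an $S_m$-invariant graded complement to $\ft Z$ gives an equivariant isomorphism $Z\simeq U'\otimes Z/\ft Z$. By Proposition \ref{split} (with $m\ge2$ in case D),
\begin{equation}\label{avg}
\sum_k\dim A_{m,k}\,q^{2m+k}=\frac{q^{-m}}{(1-\delta q)\,m!}\sum_{\sigma\in S_m}L_\sigma\tr(\sigma|Z).
\end{equation}
For a given $d$ put $p=q^d$ and
\begin{gather*}
R_1(y)=1-(1-\delta p^2)y+\tfrac12(1-\delta p)^2y^2,\\
R_2(y)=1-(1-\delta p)y,\qquad R_a(y)=1\quad(a\ge3),\\
h_{d,l}=e^{lpz}R_{d/l}(lpz)-1\qquad(l\mid d).
\end{gather*}

\begin{lemma}\label{trace}
Except for $m=1$ in case D,
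$$\tr(\sigma|Z)=\sum_{d:\ \sigma^d=1}\frac{\varphi(d)}d\,\LL\Big[\prod_lh_{d,l}^{m_l}\Big].$$
In the exceptional case the right-hand side equals $q^3/(1-q)$.
\end{lemma}

\begin{proof}
By \eqref{dec}, we must average the trace of $\sigma$ composed with a rotation of $\Z/N$. There are $\varphi(d)$ rotations of order $d$, where $N=dK$. Fixed colourings exist only if $\sigma^d=1$. They are those with $\chi(x+K)=\sigma'\chi(x)$, where $\sigma'$ is a generator of $\langle\sigma\rangle$ determined by the rotation. In case D the lengths must also be $K$-periodic. So a fixed colouring is determined by $K$ consecutive positions.

Let $\gamma$ be a cycle of $\sigma$ of length $l$, whose colours occupy $j\ge1$ of these positions. It contributes the trace on $Z^2(B)$ of a permutation of $B$ with $j$ cycles of length $d/l$. Since $Z^2(B)=\Lambda^2Z^1(B)$, this trace is
$$[t^2]\ \frac{(1-(-t)^{d/l})^j}{1+t},$$
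where $[t^2]$ denotes the coefficient of $t^2$. Accordingly, take a variable $t_\gamma$ for each cycle, and give each colour $i\in\gamma$ the weight
$$x_i=\frac{p\,(1-s_\gamma)}{1-\delta p},\qquad s_\gamma=(-t_\gamma)^{d/l}.$$
The denominator accounts for the lengths of runs. Let $\Sigma$ be the sum over $K$ of $1/K$ times the total weight of the allowed colour sequences on $K$ positions. We must keep the terms of $\Sigma$ which involve all the cycles, and apply $[t_\gamma^2](1+t_\gamma)^{-1}$ for each $\gamma$.

In case I, $\Sigma=-\log(1-\sum x_i)$. In case D let $Y$ be the diagonal matrix of the $x_i$, let $E$ be the matrix of ones, and put $T=YE-Y$. Then $\Sigma=\sum_K\tr(T^K\sigma')/K$. The permutation matrix $\sigma'$ commutes with $Y$, and $E\sigma'=E$. So it affects only the term $(-Y)^K$ in the expansion of $T^K$. Since $\det(1-T)=\det(1+Y)\big(1-\sum x_i/(1+x_i)\big)$, in both cases
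\begin{gather*}
\Sigma=-\log\Big(1-\sum_iy_i\Big)-\delta\sum_{\sigma(i)=i}\log(1+x_i),\\
y_i=\frac{x_i}{1+\delta x_i}=\frac{p\,(1-s_\gamma)}{1-\delta p\,s_\gamma}.
\end{gather*}
For $m\ge2$ the second sum has no terms involving all the cycles. The first term is $\LL\exp(z\sum y_i)$. Its part involving all the cycles is $\LL\prod_\gamma(e^{lzy_\gamma}-1)$, where $y_\gamma=y_i$ for $i\in\gamma$. Expanding up to $t_\gamma^2$ gives
$$[t_\gamma^2]\,\frac{e^{lzy_\gamma}-1}{1+t_\gamma}=h_{d,l},$$
which proves the formula.

For $m=1$ in case D we have $T=0$, so the two terms of $\Sigma$ cancel. By the identity $\sum_d\frac{\varphi(d)}d\log(1-u^d)=-u/(1-u)$, the right-hand side is then
\begin{multline*}
[t^2]\,\frac1{1+t}\sum_d\frac{\varphi(d)}d\log\frac{1-(-qt)^d}{1-q^d}\\
=[t^2]\,\frac1{1+t}\Big(\frac q{1-q}+\frac{qt}{1+qt}\Big)=\frac{q^3}{1-q}.
\end{multline*}
This proves the lemma.
\end{proof}

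\subsection{Proof of Theorem \ref{count}.}\label{gf}

There are $m!/\prod l^{m_l}m_l!$ permutations of a given cycle type, and
$$\frac{q^{-m}L_\sigma}{\prod_l l^{m_l}m_l!}=\prod_l\binom{M_l}{m_l}.$$
Substitute the right-hand side of Lemma \ref{trace} in \eqref{avg} and sum over all $m\ge1$. The result is $(1-\delta q)^{-1}$ times
\begin{equation}\label{prod}
\sum_d\frac{\varphi(d)}d\,\LL\Big[\prod_{l\mid d}(1+h_{d,l})^{M_l}\Big].
\end{equation}
Every monomial $z^Kq^N$ of $h_{d,l}$ has $N\ge dK$ and $N\ge3l$, while $M_l$ has a pole of order $l$. Hence every monomial $z^Kq^n$ inside the brackets in \eqref{prod} satisfies
\begin{equation}\label{supp}
dK\le3n/2 .
\end{equation}
So each coefficient of \eqref{prod} is a finite sum. Since $\sum_{l\mid d}lM_l=q^{-d}$, the exponential factors multiply to $e^z$, and \eqref{prod} equals $G_\delta$.

In case I the theorem now follows from Theorem \ref{main}c. In case D we have $A_{1,k}=0$, so we must remove the term $m=1$. By Lemma \ref{trace} it equals $q^2/(1-q)^2$. \qed

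\begin{example}
The terms $d=1,\dots,6$ contribute $\frac{43}{15},\frac23,\frac13,0,\frac45,\frac13$ to the coefficient of $q^4$ in $G_0$, so $I_4=5$. For $G_1$ they contribute $\frac{11}{30},\frac16,\frac13,0,\frac45,\frac13$. We get $G_1=q^2+q^3+2q^4+\cdots$, and $D_4=1$.
\end{example}

\begin{remark}
The relations $t_{ij}$ do not occur in the orders considered in \cite{V}. They first appear in order 5, where they reduce the count for I-doodles from 17 to 14. They come from carrying one multiple point around another. Thus the remark on collisions of different groups in \cite[\S4.6]{V} should not be read as saying that such collisions impose no relations.
\end{remark}

\subsection{Proof of Theorem \ref{asym}.}

The functions inside the brackets in the definition of $G_\delta$ are holomorphic and bounded for $|q|,|z|\le1/4$, uniformly in $d$. By Cauchy's estimate and \eqref{supp}, all the terms with $d\ge2$ together contribute at most $C^n\lfloor3n/4\rfloor!$ to the coefficient of $q^n$, for a constant $C$. This is negligible.

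The term $d=1$ is $\LL\exp(\psi(qz)/q)$, where $\psi(y)=y+\log R_1(y)$ with $p=q$. Let $y(s)$ be the series inverse to $s=y-\psi(y)$. By Lagrange's formula this term equals
$$\sum_{k\ge0}q^k\sum_{j\ge1}\frac{(k+j-1)!}{j!}[y^{k+j}]\psi^j=\sum_{k\ge0}q^k\,k!\,[s^k]\log\frac{y(s)}s .$$
Solving the quadratic equation $R_1(y)=e^{-s}$, we rewrite it as
\begin{gather*}
-\log(1-\delta q^2)+\sum_{k\ge1}a_k(1+\delta q)\,q^k,\\
a_k(b)=k!\,[s^k]\log\frac{b-\sqrt{b^2-2+2e^{-s}}}s .
\end{gather*}
For complex $b$ near 1, the singularity of the last function nearest to $s=0$ is a square-root branch point at $\rho(b)=-\log(1-b^2/2)$. Singularity analysis with a parameter \cite[Ch.~VI and \S IX.7]{FS} gives, uniformly in such $b$,
$$a_k(b)=k!\;\frac{\sqrt{(2-b^2)\rho(b)}}{2\sqrt\pi\,b}\;k^{-3/2}\rho(b)^{-k}\,\big(1+O(1/k)\big).$$
Since $\rho(1)=\ln2$ and $I_n\sim a_n(1)$, the first assertion follows.

For $\delta=1$ we must estimate $\sum_{j<n}u_{n,j}$, where
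$$u_{n,j}=[q^j]\,a_{n-j}(1+q)\big/a_n(1).$$
Fix $j$. We have $a_{n-j}(1)/a_n(1)\sim(\rho(1)/n)^j$. Since $\rho'(1)=2$, the ratio $a_{n-j}(1+x/n)/a_{n-j}(1)$ tends to $e^{-2x/\rho(1)}$ locally uniformly in $x$. Therefore $u_{n,j}\to(-2)^j/j!$.

For $1\le j<n$, Cauchy's estimate on the circle $|q|=\eta j/n$, with a small fixed $\eta>0$, gives
$$|u_{n,j}|\le C^j\Big(\frac nj\Big)^j\frac{(n-j)!}{n!}\Big(\frac n{n-j}\Big)^{3/2}\le\Big(\frac{C'}j\Big)^j .$$
Here we used $n!/(n-j)!\ge(n/e)^j$ and $n/(n-j)\le j+1$. By dominated convergence, $[q^n]G_1\sim e^{-2}a_n(1)$. These coefficients grow factorially, so dividing by $1-q$ and subtracting $q^2/(1-q)^2$ does not change the asymptotics. \qed

\end{document}
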